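\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\sto}{\rightsquigarrow}

\title{A short proof of the Cohen--Pengitore theorem\\ on translation-like actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen and Pengitore proved that if one finitely generated, torsion free nilpotent group admits a Lipschitz injection into another with the same degree of growth, then their Carnot completions are isomorphic. We give a short proof which needs neither Pansu's differentiation theorem nor his theorem on asymptotic cones. The isomorphism is built directly from the discrete map, using the mean ergodic theorem.
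\end{abstract}

\section{Introduction}

\subsection{Translation-like actions.}

\begin{defn}[Whyte \cite{Whyte}]
An action of a group $\Ga$ on a finitely generated group $\De$ is translation-like if it is free and each element of $\Ga$ moves the points of $\De$ a bounded distance in the word metric.
\end{defn}

Such actions can exist where subgroups do not. For instance, $\Z\ast\Z$ acts in this way on all finitely generated non-amenable groups \cite{Whyte}, and $\Z$ on all finitely generated infinite groups \cite{Seward}. If $\Ga$ is finitely generated, a translation-like action gives an injective Lipschitz map $\Ga\to\De$, namely $g\mapsto g^{-1}\cdot e$. So an obstruction to Lipschitz injections is also an obstruction to these actions.

\subsection{Nilpotent groups.}

A finitely generated, torsion free nilpotent group $\Ga$ has a degree of polynomial growth $d(\Ga)$ and an associated graded Lie group $\Ga_\infty$, its Carnot completion. We reprove the following.

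\begin{theorem}[Cohen--Pengitore \cite{CP}]\label{intro}
Let $\Ga$ and $\De$ be finitely generated, torsion free nilpotent groups with $d(\Ga)=d(\De)$. If some map $\Ga\to\De$ is injective and Lipschitz, then $\Ga_\infty\cong\De_\infty$; equivalently, the asymptotic cones of the two groups are isomorphic Lie groups. The same conclusion therefore holds if either group acts translation-like on the other.
\end{theorem}

This is proved in \S\ref{s:main} as Theorem \ref{main}. The proof only requires the fibers of the map to have bounded size, so it also recovers Pansu's theorem \cite{Pansu89} that $\Ga_\infty$ is a quasi-isometry invariant.

\paragraph{The original proof.} Cohen and Pengitore take two limits. They first pass to asymptotic cones, which they identify with Carnot groups carrying Carnot--Carath\'eodory metrics, following Pansu \cite{Pansu83} and Cornulier \cite{Cornulier}. They then obtain a homomorphism $\Ga_\infty\to\De_\infty$ from Pansu's theorem that Lipschitz maps of Carnot groups are differentiable almost everywhere \cite{Pansu89}. To see that it is onto, they construct a packing in the cone and carry it back to $\De$.

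\paragraph{The present proof.} We take one limit, after choosing the injection at random according to an ergodic measure. The limit of the rescaled graphs is then a closed subgroup of $\Ga_\infty\times\De_\infty$, because the measure is invariant. This subgroup is itself a graph, because the maps are Lipschitz. The only estimate needed to construct the homomorphism concerns the powers of a single element, and it comes from cutting $g^n$ in half.

No Carnot--Carath\'eodory metric or differentiation theorem appears. The inputs are the Mal'tsev completion, the Bass--Guivarc'h estimates for balls, Cartan's closed subgroup theorem, and the two textbook facts in \S\ref{s:erg}.

\subsection{Acknowledgment of sources.}

The last two steps, packing translates transverse to the kernel of a functional and comparing dimensions, are adapted from \cite{CP}. The use of invariant measures to study quasi-isometries of amenable groups is due to Shalom \cite{Shalom}, building on an observation of Gromov. Austin \cite{Austin} studied rescalings of random maps between nilpotent groups. The translation action on maps used below also appears in \cite{AY,MST}.

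The closest earlier work is Cantrell's ergodic proof of Pansu's quasi-isometry theorem \cite{Cantrell}. Lemma \ref{powers} and Proposition \ref{deriv} are versions, for Lipschitz maps, of his results on the cocycles of an integrable measure equivalence. The plan of treating powers first and products afterwards is also his, and it parallels Pansu's. The contribution of this note is the short proofs of these two statements and their application to Theorem \ref{intro}. No result from the papers named in this subsection is assumed.

\section{Background}

Let $\Ga$ be a finitely generated, torsion free nilpotent group with a fixed finite symmetric generating set. We write $|g|$ for word length, so that the distance from $g$ to $h$ is $|g^{-1}h|$, and we set $B_\Ga(r)=\{g:|g|\le r\}$.

\subsection{Nilpotent groups and their growth}

By Mal'tsev's theorem \cite{Maltsev}, $\Ga$ is a cocompact lattice in a simply connected nilpotent Lie group. We identify this Lie group with its Lie algebra $\fg$ by the exponential map. The product $xy$ is then the Baker--Campbell--Hausdorff polynomial $x+y+\frac12[x,y]+\cdots$, the identity $e$ is the zero vector, and $x^n=nx$.

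Let $\fg_1=\fg$ and $\fg_{i+1}=[\fg,\fg_i]$. Choose subspaces $V_i$, called \emph{layers}, with $\fg_i=V_i\oplus\fg_{i+1}$, and let $\pi_i$ be the projection of $\fg=\bigoplus_jV_j$ onto $V_i$. The map $\pi_1$ is a group homomorphism to $(V_1,+)$, and $\pi_1(\Ga)$ spans $V_1$ by cocompactness. Fix a Euclidean norm on $\fg$ and put
\[
\delta_t=\sum_i t^i\pi_i,\qquad N(x)=\max_i\|\pi_ix\|^{1/i},\qquad d(\Ga)=\sum_i i\dim V_i.
\]
Note that $N(\delta_tx)=tN(x)$ for $t>0$.

\begin{theorem}[Bass \cite{Bass}, Guivarc'h \cite{Guivarch}; see {\cite[\S2]{Breuillard}}]\label{BG}
There is a constant $C\geq1$ such that, for all $g\in\Ga$ and $n\ge1$,
\[
C^{-1}N(g)-C\le|g|\le CN(g)+C,\qquad C^{-1}n^{d(\Ga)}\le\#B_\Ga(n)\le Cn^{d(\Ga)}.
\]
\end{theorem}

\subsection{The Carnot completion}

The graded Lie algebra $\fg_\infty=\bigoplus_i\fg_i/\fg_{i+1}$ may be viewed as the vector space $\fg$ with the bracket $[x,y]_\infty=\pi_{i+j}[x,y]$ for $x\in V_i$ and $y\in V_j$. It satisfies $V_{i+1}=[V_1,V_i]_\infty$. The \emph{Carnot completion} $\Ga_\infty$ is this vector space with the Baker--Campbell--Hausdorff product $*$ of the new bracket. Since $[\fg_i,\fg_j]\subseteq\fg_{i+j}$, the brackets $\delta_{1/n}[\delta_nx,\delta_ny]$ converge to $[x,y]_\infty$. Hence, as $n\to\infty$,
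\begin{equation}\label{bch}
\delta_{1/n}(xy)=\delta_{1/n}x*\delta_{1/n}y+o(1),
\end{equation}
uniformly as long as $\delta_{1/n}x$ and $\delta_{1/n}y$ stay in a fixed bounded set.

\paragraph{Rescaled limits.} We write $g_n\sto x$ to mean $\delta_{1/n}g_n\to x$.

\begin{lemma}\label{rules}
The following hold for sequences in $\Ga$.
\begin{itemize}
\item[(a)] If $g_n\sto x$ and $h_n\sto y$, then $g_nh_n\sto x*y$ and $g_n^{-1}\sto-x$.
\item[(b)] The sequence $\delta_{1/n}g_n$ is bounded if and only if $|g_n|=O(n)$.
\item[(c)] Suppose $g_n\sto x$. Then $h_n\sto x$ if and only if $|g_n^{-1}h_n|=o(n)$.
\item[(d)] For $g\in\Ga$ and $t>0$ we have $g^{\lfloor tn\rfloor}\sto t\pi_1g$.
\item[(e)] For every $x\in\Ga_\infty$ there is a sequence with $g_n\sto x$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (d) follow from \eqref{bch} and $g^m=mg$. Theorem \ref{BG} gives (b). It also shows that $k_n\sto0$ exactly when $|k_n|=o(n)$, which with (a) gives (c). For (e), use cocompactness to choose a bounded sequence $c_n\in\fg$ with $g_n=(\delta_nx)c_n\in\Ga$, and apply \eqref{bch}.
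\end{proof}

\paragraph{The asymptotic cone.} This paragraph serves only to match the two forms of the conclusion of Theorem \ref{intro}; compare \cite{Pansu83,Cornulier}. Given a nonprincipal ultrafilter $\fU$, take the sequences with $|g_n|=O(n)$, with termwise multiplication and the pseudometric $\lim_\fU|g_n^{-1}h_n|/n$. The asymptotic cone is obtained by identifying sequences at distance zero. The map $(g_n)\mapsto\lim_\fU\delta_{1/n}g_n$ is a homomorphism onto $\Ga_\infty$, by \eqref{bch} and (e). By Theorem \ref{BG}, the distance between sequences with images $x$ and $y$ is within a factor $C$ of $N((-x)*y)$. So the cone is isomorphic to $\Ga_\infty$ as a topological group.

\subsection{Ergodic measures}\label{s:erg}

We use the following facts; see \cite[Chapters 2 and 8]{EW}.
\begin{itemize}
\item An action of a countable amenable group, such as $\Ga$, by homeomorphisms of a nonempty compact metrizable space preserves a Borel probability measure which is \emph{ergodic}. This means that a measurable function which is almost everywhere invariant under each group element is almost everywhere constant.
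\item (Von Neumann's mean ergodic theorem.) If $T$ preserves a probability measure and $\phi\in L^2$, then $\frac1n\sum_{j=0}^{n-1}\phi\circ T^j$ converges in $L^2$.
\end{itemize}

\section{Random Lipschitz injections of nilpotent groups.}

Let $\De$ be a second finitely generated, torsion free nilpotent group, with graded Lie algebra $\fh_\infty=\bigoplus_iW_i$. We use the symbols $\pi_i$, $\delta_t$, $*$ and $\sto$ for both groups. There are three steps.
\begin{itemize}
\item A random Lipschitz map sends the powers of each element asymptotically along a straight line.
\item Its rescaled graph therefore converges to the graph of a homomorphism $\Phi$.
\item If $d(\Ga)=d(\De)$, counting shows that $\Phi$ is an isomorphism.
\end{itemize}

\subsection{Powers of one element.}

Fix positive integers $L$ and $M$. Let $\Omega$ be the set of $L$-Lipschitz maps $f:\Ga\to\De$ which are at most $M$-to-one and satisfy $f(e)=e$, and suppose that $\Omega$ is nonempty. It is a closed subset of $\prod_{g\in\Ga}B_\De(L|g|)$, so it is compact and metrizable. The formula $f^g(h)=f(g)^{-1}f(gh)$ defines a continuous right action of $\Ga$ on $\Omega$. Choose an ergodic invariant probability measure, with expectation $\E$, and regard $f$ as a random element of $\Omega$. Then
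\begin{equation}\label{cocycle}
f(gh)=f(g)\,f^g(h),\qquad\text{and $f^g$ has the same distribution as $f$.}
\end{equation}

Limits of random vectors will be taken in probability. If $|g_n|=O(n)$, then $|f(g_n)|\le L|g_n|$ shows that $\delta_{1/n}f(g_n)$ is bounded uniformly in $n$ and $f$. For such sequences, convergence in probability is the same as convergence in $L^1$, and the error in \eqref{bch} is uniform in $f$.

\begin{lemma}\label{powers}
For each $g\in\Ga$ there is a nonrandom vector $a_g\in W_1$ such that $f(g^n)\sto a_g$.
\end{lemma}

\begin{proof}
Put $Y_n(f)=\delta_{1/n}f(g^n)$. We treat one layer at a time.

\paragraph{The first layer.} By \eqref{cocycle},
\[
\pi_1Y_n(f)=\frac1n\sum_{j=0}^{n-1}\pi_1\big(f^{g^j}(g)\big),
\]
which converges in $L^2$ to some $a_g:\Omega\to W_1$ by the mean ergodic theorem. Fix $h\in\Ga$. The sequences $hg^n$ and $g^n$ have the same rescaled limit $\pi_1g$, so they are at distance $o(n)$ by Lemma \ref{rules}. The maps $\pi_1\circ f$ have a common Lipschitz constant, so
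\[
\pi_1Y_n(f^h)-\pi_1Y_n(f)=\tfrac1n\big(\pi_1f(hg^n)-\pi_1f(g^n)-\pi_1f(h)\big)\to0
\]
uniformly in $f$. Thus $a_g$ is invariant under every $h\in\Ga$, and by ergodicity it is constant.

\paragraph{The higher layers.} Let $k\ge2$, and assume inductively that $\pi_iY_n\to0$ for $1<i<k$. We must show that the finite number $\beta=\limsup_n\E\|\pi_kY_n\|$ is zero. Write $n=p+q$ with $p=\lfloor n/2\rfloor$. By \eqref{bch} and \eqref{cocycle},
\[
Y_n(f)=\delta_{p/n}Y_p(f)*\delta_{q/n}Y_q(f^{g^p})+o(1).
\]
In the layers below $k$, both factors converge to $a_g/2$. Now $\pi_k(y*z)-\pi_ky-\pi_kz$ is a linear combination of iterated brackets of the components of $y$ and $z$ in those layers, and all such brackets vanish at $y=z=a_g/2$. Therefore
\[
\E\|\pi_kY_n\|\le(p/n)^k\,\E\|\pi_kY_p\|+(q/n)^k\,\E\|\pi_kY_q\|+o(1).
\]
This gives $\beta\le2^{1-k}\beta$, so $\beta=0$.
\end{proof}

\subsection{The limiting homomorphism.}

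\begin{prop}\label{deriv}
There is a Lie algebra homomorphism $\Phi:\fg_\infty\to\fh_\infty$, with $\Phi(V_i)\subseteq W_i$ for all $i$, such that $g_n\sto x$ implies $f(g_n)\sto\Phi(x)$.
\end{prop}

\begin{proof}
Consider the set
\[
K=\{(x,y)\in\Ga_\infty\times\De_\infty:\ g_n\sto x\text{ and }f(g_n)\sto y\text{ for some nonrandom sequence }g_n\in\Ga\}.
\]

\paragraph{$K$ is a closed subgroup.} Suppose that $g_n$ and $h_n$ witness $(x,y)\in K$ and $(x',y')\in K$. By \eqref{bch} and \eqref{cocycle},
\[
f(g_nh_n)=f(g_n)f^{g_n}(h_n)\sto y*y',\qquad f(g_n^{-1})=\big(f^{g_n^{-1}}(g_n)\big)^{-1}\sto-y.
\]
As $(0,0)\in K$, it follows that $K$ is a subgroup. It is closed because it is the set on which the uniformly Lipschitz functions
\[
(x,y)\mapsto\inf_{g\in\Ga}\big(\|\delta_{1/n}g-x\|+\E\|\delta_{1/n}f(g)-y\|\big)
\]
tend to zero as $n\to\infty$.

\paragraph{$K$ is a graph.} Suppose that $g_n$ witnesses $(x,y)\in K$, and let $h_n\sto x$ be arbitrary. By Lemma \ref{rules}(c) we have $|f(g_n)^{-1}f(h_n)|\le L|g_n^{-1}h_n|=o(n)$. So $f(g_n)^{-1}f(h_n)\sto0$, and hence $f(h_n)\sto y$. Thus every sequence with rescaled limit $x$ is a witness for $(x,y)$. In particular, $x$ determines $y$.

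\paragraph{$K$ projects onto $\Ga_\infty$.} By Cartan's closed subgroup theorem, the generators of the one-parameter subgroups of a closed subgroup form a Lie subalgebra. In our coordinates, this says that $\fk=\{v:\R v\subseteq K\}$ is a subalgebra of $\fg_\infty\oplus\fh_\infty$. For $g\in\Ga$ and $t>0$, Lemmas \ref{rules}(d) and \ref{powers} show that $g^{\lfloor tn\rfloor}$ witnesses $(t\pi_1g,ta_g)\in K$. Taking inverses too, we get $(\pi_1g,a_g)\in\fk$. The vectors $\pi_1g$ generate $\fg_\infty$, so $\fk$ projects onto $\fg_\infty$.

Since $\fk\subseteq K$ and $K$ is a graph, $K=\fk$ is the graph of a Lie algebra homomorphism $\Phi$ defined on all of $\fg_\infty$. The convergence statement was proved in the previous step. Finally, $\Phi(\pi_1g)=a_g$ gives $\Phi(V_1)\subseteq W_1$, and taking brackets gives $\Phi(V_i)\subseteq W_i$.
\end{proof}

\subsection{Applying the growth hypothesis.}\label{s:main}

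Theorem \ref{intro} is the case $M=1$ of the following.

\begin{theorem}\label{main}
Let $\Ga$ and $\De$ be finitely generated, torsion free nilpotent groups with $d(\Ga)=d(\De)$. If there is a Lipschitz map $\Ga\to\De$ which is at most $M$-to-one, then $\Ga_\infty\cong\De_\infty$.
\end{theorem}

\begin{proof}
A left translate of the given map lies in $\Omega$ for some $L$, so Proposition \ref{deriv} provides $\Phi$. We claim that $\Phi(V_1)=W_1$. If not, choose a nonzero linear functional $\ell$ on $\fh_\infty$ which vanishes on $\Phi(V_1)$ and on $W_i$ for $i\ge2$. Then $\ell\circ\Phi=0$ and $\ell\circ\delta_t=t\ell$, and $\ell$ restricts to a nontrivial homomorphism $\De\to\R$. Scale it so that $\ell(s)=1$ for some generator $s$ of $\De$.

\paragraph{Images of balls are thin.} Let $g_n$ maximize $\E|\ell(f(g))|$ over $g\in B_\Ga(n)$, and let $w_n$ be the maximum. Every subsequence of the bounded sequence $\delta_{1/n}g_n$ has a further subsequence converging to some $x$. Proposition \ref{deriv} applies along it, since Lemma \ref{rules}(e) supplies the missing terms, and gives $w_n/n\to|\ell(\Phi(x))|=0$ there. Hence $w_n=o(n)$.

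Put $r_n=\lfloor2w_n\rfloor+1=o(n)$ and
\[
Z_n=\{z\in B_\De(Ln):|\ell(z)|<r_n\}.
\]
The average of $|\ell\circ f|$ over $B_\Ga(n)$ has expectation at most $w_n$, so it is at most $w_n$ for some $f\in\Omega$. This map sends at least half of $B_\Ga(n)$ into $Z_n$. Therefore $\#Z_n\ge\#B_\Ga(n)/(2M)$.

\paragraph{Packing translates.} The sets $Z_ns^{2jr_n}$, for integers $0\le j\le n/r_n$, have disjoint images under $\ell$, and they all lie in $B_\De((L+2)n)$. Thus
\[
\frac{\#B_\De((L+2)n)}{\#B_\Ga(n)}\ge\frac{n}{2Mr_n}\to\infty.
\]
But the left side is bounded, by Theorem \ref{BG} and $d(\Ga)=d(\De)$. This proves the claim.

\paragraph{Conclusion.} Taking brackets, we obtain $\Phi(V_i)=W_i$, and so $\dim V_i\ge\dim W_i$, for all $i$. Since $\sum_ii\dim V_i=\sum_ii\dim W_i$, each of these inequalities is an equality. Hence $\Phi$ is an isomorphism of Lie algebras, and therefore of the Lie groups $\Ga_\infty$ and $\De_\infty$.
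\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} G. Antonelli and R. Young, \emph{Ergodic maps and the cohomology of nilpotent Lie groups}, arXiv:2405.18598.

\bibitem{Austin} T. Austin, \emph{Integrable measure equivalence for groups of polynomial growth}, with an appendix by L. Bowen, Groups Geom. Dyn. 10 (2016), 117--154.

\bibitem{Bass} H. Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. (3) 25 (1972), 603--614.

\bibitem{Breuillard} E. Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. 8 (2014), 669--732.

\bibitem{Cantrell} M. Cantrell, \emph{Differentiability of integrable measurable cocycles between nilpotent groups}, Comment. Math. Helv. 92 (2017), 185--213.

\bibitem{CP} D. B. Cohen and M. Pengitore, \emph{Translation-like actions of nilpotent groups}, arXiv:1704.06999.

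\bibitem{Cornulier} Y. Cornulier, \emph{Asymptotic cones of Lie groups and cone equivalences}, Illinois J. Math. 55 (2011), 237--259.

\bibitem{EW} M. Einsiedler and T. Ward, \emph{Ergodic Theory with a View towards Number Theory}, Graduate Texts in Mathematics 259, Springer, 2011.

\bibitem{Guivarch} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973), 333--379.

\bibitem{Maltsev} A. I. Mal'tsev, \emph{On a class of homogeneous spaces}, Izv. Akad. Nauk SSSR Ser. Mat. 13 (1949), 9--32.

\bibitem{MST} M. Mukherjee, S. Samanta and S. Thandar, \emph{Cohomology and multiplicative gaps for quasi-isometries of nilpotent groups}, arXiv:2610.13055.

\bibitem{Pansu83} P. Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems 3 (1983), 415--445.

\bibitem{Pansu89} P. Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) 129 (1989), 1--60.

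\bibitem{Seward} B. Seward, \emph{Burnside's Problem, spanning trees and tilings}, Geom. Topol. 18 (2014), 179--236.

\bibitem{Shalom} Y. Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. 192 (2004), 119--185.

\bibitem{Whyte} K. Whyte, \emph{Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. 99 (1999), 93--112.

\end{thebibliography}
\end{document}
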